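\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\id}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ol}{{\overline{\lambda}}}
\newcommand{\mx}{{\rm max}}
\newcommand{\mn}{{\rm min}}
\newcommand{\mac}{{\mathfrak m}_{\rm ac}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

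\begin{document}
\title[Fourier expansions and spectral multiplicity]{Fourier Expansions and Spectral Multiplicity for First-Order Systems with Arbitrary Measure Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Fourier expansion theorem for the system $Ju'+qu=wf$, where $J$ is an invertible skew-Hermitian $n\times n$-matrix, $q$ is a Hermitian measure and $w$ a non-negative one. No condition is placed on the point masses of $q$ and $w$. Apart from the compactly supported eigenfunctions, every self-adjoint realization is diagonalized by one and the same matrix of at most $n$ solutions, which agrees off a countable set with a meromorphic function of the spectral parameter. For each $J$ we also determine, up to unitary equivalence, all operators which arise in this way. Two examples show that neither the compactly supported eigenfunctions nor the exceptional set can be dispensed with.
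\end{abstract}

\maketitle

\section{Introduction}
Our subject is the expansion of functions in terms of solutions of the system
$$Ju'+qu=wf$$
on a real interval $(a,b)$. Here $J$ is a constant $n\times n$-matrix, invertible and skew-Hermitian, while $q=q^*$ and $w\geq0$ are matrices of distributions of order zero, that is, locally of measures. Nothing else is assumed. The main results are Theorem~\ref{t:main}, which provides the expansion, and Theorem~\ref{t:types}, which lists the spectral types that occur.

Expansions for singular differential equations begin with Weyl's work on the Sturm-Liouville equation. Krein \cite{Kr} derived them from his method of directing functionals, which Langer and Textorius \cite{LT} extended to linear relations. For systems with locally integrable coefficients and arbitrary deficiency indices see Mogilevskii \cite{Mo}. Atkinson \cite{At} proposed measures as coefficients in order to treat differential and difference equations together.

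Ghatasheh and Weikard \cite{GW} carried out this proposal using balanced solutions. With $\Delta_q(x)=q(\{x\})$ and $\Delta_w(x)=w(\{x\})$, let $\Lambda_x$ be the set of those $\la$ for which one of the matrices $2J\pm(\Delta_q(x)-\la\Delta_w(x))$ is singular, and let $\Lambda=\bigcup_x\Lambda_x$. Initial value problems for $Ju'+qu=\la wu$ are uniquely solvable if $\la\notin\Lambda$ \cite[Theorem 2.2]{GW}. The expansion theorem \cite[Theorem 5.11]{GW} requires $\Lambda$ to be a closed set of isolated points, none of them real. Later Campbell, Nguyen, and Weikard \cite{CNW} showed that the maximal relation is the adjoint of the minimal one even without unique continuation, and Redolfi and Weikard \cite{RW1} established Green's function in that generality. In \cite{RW2} Redolfi and Weikard constructed a Weyl-Titchmarsh function and a Fourier transform, but this step again needed additional conditions on the coefficients. We are not aware of a more general expansion theorem.

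We remove all such conditions. The set $\Lambda$ may be dense or all of $\bb C$, and $\Lambda_x=\bb C$ may hold for infinitely many $x$. Two new phenomena must then be accommodated (see Section~\ref{s:ex}). There may be infinitely many independent eigenfunctions of compact support for a single eigenvalue, and there may be no non-trivial family of solutions which depends continuously on $\la$. We show that nothing worse happens. Once the compactly supported eigenfunctions are split off, a transform with at most $n$ components diagonalizes the problem. In particular, the continuous spectrum has multiplicity at most $n$. If $iJ$ has as many positive as negative eigenvalues, as it does for real $J$, this bound is the \emph{only} restriction on the spectrum. For other $J$ there are further restrictions, and we find all of them.

Some of our ideas have precedents. The proof of Parseval's identity is a pointwise version of Krein's method. Compactly supported eigenfunctions are split off in a similar way for discrete operators by Sadel \cite{Sa} and by Berm\'udez-C\'ardenas, Sadel, and Taarabt \cite{BST}. Systems with continuous coefficients and prescribed spectral type were constructed by Lesch and Malamud \cite{LM}. Our constructions use the link between orthogonal rational functions and semiseparable matrices \cite{VB}, Liv\v sic's triangular model \cite{Li}, and Clark's description of rank one perturbations \cite{Cl}. The standard results we rely on are stated in Appendix~\ref{app}.

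The notation mostly follows \cite{GW}. A function of locally bounded variation is \emph{balanced} if $u=(u^++u^-)/2$, where $u^\pm$ are its one-sided limits. Solutions are always balanced, and $Lu=Ju'+qu$. The space $\mc H=L^2(w)$ has the scalar product $\ip fg=\int f^*wg$, and $\mc H_c$ consists of its compactly supported elements. We also write $\ip fg$ if one entry is in $\mc H_c$ and the other is only locally in $L^2(w)$. For rows $f=(f_j)$ and $g=(g_k)$ it denotes the matrix with entries $\ip{f_j}{g_k}$, and a matrix function is regarded as the row of its columns. The class of $u$ is $[u]$, but we drop the brackets when this is harmless. The relation $T_\mx$ consists of the pairs $([u],[f])\in\mc H\times\mc H$ with $Lu=wf$, and $T_\mn$ of those for which $u$ can be chosen with compact support. Finally, $\id$ is an identity matrix and $\chi_B$ a characteristic function.

\section{The equation on compact subintervals}\label{s:loc}
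The following is our only standing assumption.
\begin{hyp}\label{hyp}
The matrix $J\in\bb C^{n\times n}$ is invertible and $J^*=-J$. The entries of the $n\times n$-matrices $q$ and $w$ are distributions of order zero on $(a,b)$, with $q=q^*$ and $w\geq0$.
\end{hyp}

Fix $I=(a',b')$ with $a<a'<b'<b$. Let $X$ be the Banach space of balanced $\bb C^n$-valued functions of bounded variation on $I$, and write $u(a')$ and $u(b')$ for their limits at the endpoints. The subspace $X^0$ is defined by $u(a')=u(b')=0$, and its elements are extended by zero to $(a,b)$. Let $\mc M$ be the Banach space of finite $\bb C^n$-valued measures on $I$, and let $H=L^2(w\chi_I)\subset\mc H$. Integration by parts for balanced functions gives
\begin{equation}\label{lag}
\int_Iv^*Lu-\int_I(Lv)^*u=(v^*Ju)(b')-(v^*Ju)(a'),\qquad u,v\in X.
\end{equation}
We set
$$S(\la)=\{u\in X:Lu=\la wu\},\quad K(\la)=S(\la)\cap X^0,\quad N=\{u\in X:Lu=wu=0\}.$$
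Thus $N$ consists of the elements of $S(\la)$ of norm zero, whatever $\la$ is.

\begin{lem}\label{l:fred}
The operator $L-\la w:X\to\mc M$ is Fredholm and $\dim S(\la)=n+\dim K(\ol)$. For $\mu\in\mc M$ the equation $(L-\la w)u=\mu$ is solvable in $X$ if and only if $\int v^*\mu=0$ for all $v\in K(\ol)$. It is solvable in $X^0$ if and only if $\int v^*\mu=0$ for all $v\in S(\ol)$.
\end{lem}

\begin{proof}
The map $u\mapsto Ju'$ is onto $\mc M$ with an $n$-dimensional kernel. Multiplication by $q-\la w$ is compact from $X$ to $\mc M$, by Helly's selection theorem and dominated convergence. Hence $L-\la w$ has index $n$ on $X$ and index $-n$ on $X^0$. The two ranges therefore have codimensions $\dim S(\la)-n$ and $\dim K(\la)+n$.

By \eqref{lag} the stated conditions are necessary, and linearly independent functions $v$ give linearly independent conditions. So $\dim S(\la)-n\geq\dim K(\ol)$ and $\dim K(\la)+n\geq\dim S(\ol)$ for every $\la$. Comparing the first inequality with the second one for $\ol$ shows that both are equalities. Hence the conditions are also sufficient.
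\end{proof}

Let $Y$ be a closed complement of $N$ in $X$. If $B$ is a bounded operator on $Y$ and $u\mapsto((L-\la w)u,Bu)$ is injective on $Y$, then
\begin{equation}\label{below}
\|u\|_X\leq C\big(\|(L-\la w)u\|_{\mc M}+\|Bu\|\big),\qquad u\in Y.
\end{equation}
Otherwise there would be unit vectors whose images tend to zero. By the Fredholm property a subsequence would converge, and its limit would contradict injectivity.

By \eqref{lag} we have $K(\la)=N\cap X^0$ for non-real $\la$, and $S(\la)\perp K(t)$ for real $t\neq\la$. Consequently the subspace
$$E(\la)=[S(\la)]\ominus[K(\la)]$$
of $H$ consists of those classes in $[S(\la)]$ which are orthogonal to $K(t)$ for all real $t$.

\begin{lem}\label{l:frame}
The dimension of $E(\la)$ is independent of $\la\in\bb C$ and at most $n$. There is a row $\Phi$ of entire $H$-valued functions such that $\Phi(\la)$ is a basis of $E(\la)$ for every $\la$.
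\end{lem}

\begin{proof}
Since $\dim K(\la)=\dim K(\ol)$, Lemma~\ref{l:fred} gives
$$\dim E(\la)=n-\dim N+\dim(N\cap X^0)\leq n.$$
Let $P$ be the orthogonal projection onto the closed span of all $[K(t)]$, $t\in\bb R$. Fix $\la_0$ and a basis $g$ of $E(\la_0)$, and define $A(\la)u=((L-\la w)u,Pu,\ip gu)$ on $Y$. Since $A(\la_0)$ is injective, \eqref{below} shows that $A(\la)$ is uniformly bounded below near $\la_0$. For such $\la$ the map $u\mapsto\ip gu$ is injective on $E(\la)$, and so bijective by the dimension count. Thus there is a unique row $\phi(\la)$ in $Y$ with $A(\la)\phi(\la)=(0,0,\id)$. It is bounded in $\la$, and
$$A(\la')(\phi(\la)-\phi(\la'))=(\la-\la')(w\phi(\la),0,0).$$
This shows first that $\phi$ is continuous and then that its difference quotients converge. Hence the spaces $E(\la)$ have holomorphic bases locally, and they form a holomorphic vector bundle over $\bb C$. By (A2) this bundle is trivial.
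\end{proof}

\section{Solutions on the whole interval}\label{s:glob}
Let $I_1\subset I_2\subset\cdots$ be intervals as in Section~\ref{s:loc} which exhaust $(a,b)$. A subscript $k$ marks the objects belonging to $I_k$.

\subsection{Weak solutions and evaluation}
The last assertion of the next lemma is due to \cite{CNW}. We need the local version.

\begin{lem}\label{l:weak}
Suppose $u$ and $f$ are locally in $L^2(w)$. The class of $u$ contains a solution of $Lu=wf$ if and only if $\ip gu=\ip vf$ for all $(v,g)\in T_\mn$. In particular, $T_\mn^*=T_\mx$.
\end{lem}

\begin{proof}
Necessity follows from \eqref{lag}. Conversely, the condition gives $f\perp K_k(0)$, so some $u_1\in X_k$ solves $Lu_1=wf$ on $I_k$. For $g\in H_k\ominus[S_k(0)]$ there is a $v\in X_k^0$ with $Lv=wg$, and then $\ip gu=\ip vf=\ip g{u_1}$. Hence $u-u_1\in[S_k(0)]$ on $I_k$. The solutions in $X_k$ which represent $u$ on $I_k$ therefore form a non-empty coset of $N_k$. By (A1) they can be chosen compatibly for all $k$.
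\end{proof}

Such representatives are unique up to elements of $\mc L_0=\{u:Lu=wu=0\text{ on }(a,b)\}$, a space which may be infinite-dimensional. We now select one of them.

\begin{lem}\label{l:eval}
In the space of balanced functions of locally bounded variation, $\mc L_0$ has a complement $\mc X$ with the following property. For each $k$ there are $j$ and $C$ such that $\|u\|_{X_k}\leq C(\|u\|_{H_j}+\|f\|_{H_j})$ whenever $u\in\mc X$, $f$ is locally in $L^2(w)$, and $Lu=wf$.
\end{lem}

\begin{proof}
Let $N_k^\infty$ be the space of restrictions of $\mc L_0$ to $I_k$, and let $p_k$ be its dimension. Choose inductively functionals $\ell_1,\ell_2,\dots$ of the form $u\mapsto\xi^*u(x)$ such that the first $p_k$ of them involve only points of $I_k$ and form a basis of the dual of $N_k^\infty$. Let $\mc X$ be their common kernel. Given $u$, there is a unique $z_k\in N_k^\infty$ with $\ell_i(z_k)=\ell_i(u)$ for $i\leq p_k$. The $z_k$ are compatible, so $\mc X$ is a complement of $\mc L_0$.

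By (A1) there is a $j\geq k$ such that $N_j$ restricts to $N_k^\infty$. On $I_j$ write $u=z+y$ with $z\in N_j$ and $y\in Y_j$. Inequality \eqref{below}, with $\la=0$ and $By=[y]$, gives $\|y\|_{X_j}\leq C(\|u\|_{H_j}+\|f\|_{H_j})$. Since $\ell_i(z)=-\ell_i(y)$ for $i\leq p_k$, the norm $\|z\|_{X_k}$ obeys a bound of the same kind.
\end{proof}

By Riesz's theorem there are, for each $x$, rows $\alpha_x$ and $\beta_x$ in $\mc H_c$ such that
\begin{equation}\label{eval}
u(x)=\ip{\alpha_x}u+\ip{\beta_x}f\qquad\text{whenever $u\in\mc X$ and $Lu=wf$.}
\end{equation}

\subsection{The solution matrix}\label{s:U}
The eigenfunctions of $T_\mn$ are the compactly supported solutions of $Lz=twz$ with positive norm. We call them \emph{localized eigenfunctions} and denote their closed span by $\mc K$. Their eigenvalues are real and, as $\mc H$ is separable, countable in number.

Let $\mc E(\la)$ be the space of those $u\in\mc X$ which solve $Lu=\la wu$ and are orthogonal to all localized eigenfunctions. Restriction maps $E_{k+1}(\la)$ to $E_k(\la)$. By Lemma~\ref{l:weak} we may identify $\mc E(\la)$ with the space of compatible sequences $u_k\in E_k(\la)$.

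\begin{lem}\label{l:U}
There are a number $m\leq n$, a countable set $\Sigma\subset\bb C$, a row $h$ of $m$ elements of $\mc H_c$, and $n\times m$-matrices $U(\cdot,\la)$, $\la\notin\Sigma$, with the following properties.
\begin{enumerate}
\item $\dim\mc E(\la)\leq m$ for every $\la\in\bb C$.
\item For $\la\notin\Sigma$ the columns of $U(\cdot,\la)$ are a basis of $\mc E(\la)$, and $\ip h{U(\cdot,\la)}=\id$.
\item For $x\in(a,b)$ and $f\in\mc H_c$ the functions $\la\mapsto U(x,\la)$ and $\la\mapsto\ip f{U(\cdot,\la)}$ are restrictions of functions meromorphic in $\bb C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_k$ be the row from Lemma~\ref{l:frame} and $m_k\leq n$ its length. On $I_k$ we have $\Phi_{k+1}=\Phi_kC_k$ with an entire matrix function $C_k$. Let $\bb M$ be the field of functions meromorphic in $\bb C$, and apply (A1) to the $\bb M$-linear maps $C_k:\bb M^{m_{k+1}}\to\bb M^{m_k}$. The dimensions of the stable images do not decrease with $k$ and are at most $n$. After discarding finitely many intervals we may assume that they all equal some number $m$. Hence there are meromorphic $m_k\times m$-matrices $Z_k$, of rank $m$ over $\bb M$, with $Z_k=C_kZ_{k+1}$.

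For each $k$ and sufficiently large $j$ the entire matrix $C_k\cdots C_{j-1}$ has rank $m$ over $\bb M$. Its rank is therefore at most $m$ at every point. So the restrictions of $\mc E(\la)$ to $I_k$ span at most $m$ dimensions in $H_k$. Finitely many independent elements of $\mc E(\la)$ remain independent in $H_k$ for large $k$, and (1) follows.

Choose $\la_0$ where $Z_1$ is finite and has rank $m$, and put $h=\Phi_1(\la_0)Z_1(\la_0)$. The meromorphic matrix $\ip h{\Phi_1Z_1}$ is invertible at $\la_0$. After multiplying all $Z_k$ on the right by its inverse we may assume that it equals $\id$. Let $\Sigma$ consist of the poles of all the $Z_k$ and the eigenvalues of $T_\mn$. For $\la\notin\Sigma$ the compatible sequence $\Phi_k(\la)Z_k(\la)$ defines a row $U(\cdot,\la)$ in $\mc E(\la)$ with $\ip h{U(\cdot,\la)}=\id$. Together with (1) this proves (2). In (3) the second claim is clear, and the first follows from it by \eqref{eval}.
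\end{proof}

We complete the definition of $U$ on the real line. For real $t\notin\Sigma$ put $h_t=h$. For real $t\in\Sigma$ choose a basis of $\mc E(t)$ and a biorthogonal row in $\mc H_c$. Fill both up with zeros to length $m$ and call them $U(\cdot,t)$ and $h_t$. By rescaling we arrange that $\sum_{t\in\Sigma\cap\bb R}\tr\ip{h_t}{h_t}<\infty$. For $f\in\mc H_c$ we then define the Borel function
$$\hat f(t)=\int U(\cdot,t)^*wf,\qquad t\in\bb R.$$
All of this depends only on $J$, $q$, and $w$. By \eqref{eval},
\begin{equation}\label{Ux}
U(x,t)=\hat\alpha_x(t)^*+t\hat\beta_x(t)^*,\qquad t\in\bb R.
\end{equation}

\begin{lem}\label{l:direct}
For $f\in\mc H_c$ and $t\in\bb R$ there are $(v,g)\in T_\mn$ and $z\in\mc K$ such that $f-h_t\hat f(t)=g-tv+z$.
\end{lem}

\begin{proof}
The function $f_0=f-h_t\hat f(t)$ lies in some $H_k$ and is orthogonal to $\mc E(t)$. By (A1) the spaces $\mc E(t)$ and $E_j(t)$ have the same restrictions to $I_k$ when $j$ is large, so that $f_0\perp E_j(t)$. Let $z$ be the projection of $f_0$ onto $[K_j(t)]$. Then $f_0-z\perp S_j(t)$, and Lemma~\ref{l:fred} provides a $v\in X_j^0$ with $(L-tw)v=w(f_0-z)$.
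\end{proof}

\section{The spectral transformation}\label{s:tr}
\subsection{The spectral measure}
Let $T$ be a self-adjoint relation extending $T_\mn$. For later use we allow it to act in a Hilbert space $\tilde{\mc H}\supset\mc H$. Put $\mc H_\infty=\{f:(0,f)\in T\}$ and $\mc H_0=\tilde{\mc H}\ominus\mc H_\infty$. Let $T_0$ be the operator part of $T$, a self-adjoint operator in $\mc H_0$, and let $\pi$ be its resolution of the identity, extended by zero to $\mc H_\infty$ (see \cite[Appendix B]{GW}). We write $R_\la=(T-\la)^{-1}$.

The space $\mc K$ is spanned by eigenvectors of $T_0$ and hence reduces $\pi$. Let $\pi_1(B)$ be the product of $\pi(B)$ and the projection onto $\mc H_1=\mc H_0\ominus\mc K$. Note that $\pi_1(B)=\pi(B)$ if $B\cap\Sigma=\emptyset$. Define the row $e$ and the finite non-negative $m\times m$-measure $\nu$ by
$$e=\pi(\bb R\setminus\Sigma)h+\sum_{t\in\Sigma\cap\bb R}\pi_1(\{t\})h_t,\qquad \nu(B)=\ip e{\pi(B)e}.$$
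Outside $\Sigma$ this is the measure which represents the Herglotz-Nevanlinna function
$$M(\la)=\ip h{R_\la h}=\int\frac{\ip h{\pi(dt)h}}{t-\la},$$
while $\nu(\{t\})=\ip{h_t}{\pi_1(\{t\})h_t}$ for $t\in\Sigma\cap\bb R$. By (A3) there is an isometry $\mc G:L^2(\nu)\to\mc H_1$ with $\mc G(\chi_B\xi)=\pi(B)e\xi$ for $\xi\in\bb C^m$, and $\mc G\chi_B=\pi(B)\mc G$.

\begin{lem}\label{l:key}
If $f\in\mc H_c$, then $\hat f\in L^2(\nu)$ and $\mc G\hat f=\pi_1(\bb R)f$.
\end{lem}

\begin{proof}
Fix $t\in\bb R$ and let $B_\varepsilon=[t-\varepsilon,t+\varepsilon]$. Lemma~\ref{l:direct} and the spectral theorem give
\begin{equation}\label{eps}
\|\pi_1(B_\varepsilon)(f-h_t\hat f(t))\|=\|\pi_1(B_\varepsilon)(g-tv)\|\leq\varepsilon\|v\|,\qquad\varepsilon\geq0,
\end{equation}
where $v$ depends on $t$ but not on $\varepsilon$. For $t\in\Sigma$ we take $\varepsilon=0$ and obtain $\pi_1(\{t\})f=\mc G(\chi_{\{t\}}\hat f)$.

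Next consider the row $F=(f,h)$ and the matrix measure $\mu=\ip F{\pi_1(\cdot)F}$. Let $\sigma$ be the sum of $\tr\mu$ and Lebesgue measure. By (A4) the density $\rho(t)$ of $\mu$ with respect to $\sigma$ is the limit of $\mu(B_\varepsilon)/\sigma(B_\varepsilon)$ for $\sigma$-almost every $t$. Put $\zeta(t)=\sm{1\\-\hat f(t)}$. For $t\notin\Sigma$ inequality \eqref{eps} says that $\zeta(t)^*\mu(B_\varepsilon)\zeta(t)\leq\varepsilon^2\|v\|^2$, whereas $\sigma(B_\varepsilon)\geq2\varepsilon$. Hence $\zeta^*\rho\zeta=0$ almost everywhere on $B=\bb R\setminus\Sigma$.

Thus $\chi_B\sm{1\\0}$ and $\chi_B\sm{0\\\hat f}$ are the same element of $L^2(\mu)$. On $B$ the lower right block of $\mu$ is $\nu$, so $\chi_B\hat f\in L^2(\nu)$. The isometry which (A3) associates with $F$ now gives $\pi_1(B)f=\mc G(\chi_B\hat f)$. It remains to add the mutually orthogonal contributions of $B$ and of the countably many points of $\Sigma\cap\bb R$.
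\end{proof}

\subsection{The expansion}
Choose an orthonormal basis $(z_j)$ of $\mc K$, possibly finite or empty, consisting of localized eigenfunctions, and let $t_j$ be their eigenvalues. Like $U$, it does not depend on $T$.

\begin{thm}\label{t:main}
Assume Hypothesis~\ref{hyp} and let $U$ be the $n\times m$-matrix of solutions from Section~\ref{s:U}, where $m\leq n$. Let $T$ be any self-adjoint restriction of $T_\mx$ and $\nu$ its measure.
\begin{enumerate}
\item The map $f\mapsto\hat f$ extends from $\mc H_c$ to a bounded operator $\mc F:\mc H\to L^2(\nu)$. It maps $\mc H_1$ unitarily onto $L^2(\nu)$ and vanishes on $\mc H\ominus\mc H_1$.
\item The inverse of $\mc F|_{\mc H_1}$ is $\mc G$. If $\phi$ and $t\phi$ are in $L^2(\nu)$, then $\mc G\phi$ is represented by $x\mapsto\int U(x,\cdot)\nu\phi$, and the integral converges absolutely for every $x$.
\item If $(u,f)\in T$, then $\mc Ff=t\mc Fu$. If $\phi$ and $t\phi$ are in $L^2(\nu)$, then $(\mc G\phi,\mc G(t\phi))\in T_0$.
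\item Every $f\in\mc H_0$ has the norm convergent expansion
$$f=\sum_j\ip{z_j}fz_j+\lim_{r\to\infty}\int_{[-r,r]}U(\cdot,t)\,\nu(dt)\,(\mc Ff)(t).$$
\end{enumerate}
In particular, the continuous part of $T_0$ has spectral multiplicity at most $m$.
\end{thm}

\begin{proof}
Here $\tilde{\mc H}=\mc H$. The range of $\mc G$ is closed and contains $\pi_1(\bb R)\mc H_c$, which is dense in $\mc H_1$. So $\mc G$ is unitary onto $\mc H_1$, and $\mc F=\mc G^*$ extends $f\mapsto\hat f$ by Lemma~\ref{l:key}. This proves (1), and (3) follows from $\mc G\chi_B=\pi(B)\mc G$.

For (2) let $u\in\mc X$ be the representative of $\mc G\phi$ which solves $Lu=w\mc G(t\phi)$. By \eqref{eval} and \eqref{Ux},
$$u(x)=\ip{\alpha_x}{\mc G\phi}+\ip{\beta_x}{\mc G(t\phi)}=\int(\hat\alpha_x^*+t\hat\beta_x^*)\nu\phi=\int U(x,\cdot)\nu\phi.$$
The integrals converge absolutely because the columns of $\hat\alpha_x$ and $\hat\beta_x$ are in $L^2(\nu)$. Statement (4) follows from (1), (2), and $\mc H_0=\mc K\oplus\mc H_1$. Finally, the continuous subspace of $T_0$ lies in $\mc H_1$.
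\end{proof}

If $f\in\dom T$, the expansion converges in the graph norm of $T_0$. By Lemma~\ref{l:eval} it then converges locally uniformly, provided the $z_j$ are represented in $\mc X$.

\begin{remark}\label{r:exit}
A self-adjoint extension of $T_\mn$ in a larger space exists even if the deficiency indices differ. For any such extension Lemma~\ref{l:key} yields Parseval's identity
$$\ip f{\pi(B)g}=\sum_{t_j\in B}\ip f{z_j}\ip{z_j}g+\int_B\hat f^*\nu\hat g,\qquad f,g\in\mc H_c.$$
Moreover, $\mc H_\infty\oplus\mc K\oplus\ran\mc G$ reduces $T$ and contains $\mc H$. If no proper reducing subspace contains $\mc H$, the continuous part of $T_0$ therefore still has multiplicity at most $n$.
\end{remark}

\section{Special cases: partial unique continuation}\label{s:sp}
Let $T$ be a self-adjoint restriction of $T_\mx$. Suppose that $U(\cdot,t)=V(\cdot,t)D(t)$ for $t$ in a Borel set $B$, where $V(\cdot,t)$ is another matrix of solutions. Assume that $D$ and the functions $t\mapsto\ip{V(\cdot,t)}f$, $f\in\mc H_c$, are Borel, and put $\tau=\chi_BD\nu D^*$. Then $\phi\mapsto D^*\phi$ is an isometry from $L^2(\tau)$ to $L^2(\chi_B\nu)$. It takes $\ip Vf$ to $\hat f$, so its range is dense and it is unitary. Also $\int_B U\nu D^*\phi=\int V\tau\phi$. Hence statements (1)--(3) of Theorem~\ref{t:main} hold with $U$, $\nu$, and $\mc H_1$ replaced by $V$, $\tau$, and $\pi(B)\mc H_1$.

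\begin{cor}\label{c:fund}
Suppose $\Lambda\neq\bb C$. For $t\in\bb R\setminus\Lambda$ let $V(\cdot,t)$ be the fundamental matrix with $V(x_0,t)=\id$, where $x_0$ is fixed. Then statements (1)--(3) of Theorem~\ref{t:main} hold for $V$, the space $\pi(\bb R\setminus\Lambda)\mc H$, and an $n\times n$-measure $\tau$ with $\int(1+t^2)^{-1}\tr\tau<\infty$.
\end{cor}

\begin{proof}
Each $\Lambda_x$ is finite, so $\Lambda$ is countable. Take $B=\bb R\setminus\Lambda$ and $D(t)=U(x_0,t)$. No localized eigenfunction has its eigenvalue in $B$, so $\pi(B)\mc H_1=\pi(B)\mc H$, and for $t\in B$ every solution lies in $\mc E(t)+\mc L_0$. Hence $\ip{V(\cdot,t)}f$ is the unique vector $\eta$ which is orthogonal to $\{u(x_0):u\in\mc L_0\}$ and satisfies $D(t)^*\eta=\hat f(t)$. It is thus a Borel function of $t$. The integrability of $\tau$ follows from \eqref{Ux}.
\end{proof}

If $\Lambda\cap\bb R=\emptyset$, this gives the four assertions of \cite[Theorem 5.11]{GW}, with $\tau$ as the spectral measure, although $\Lambda$ need be neither closed nor discrete.

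\begin{cor}
Suppose $\Lambda_x\cap\bb R=\emptyset$ for all but finitely many $x$. Then Theorem~\ref{t:main} holds with a locally finite measure $\tau$ and an $n\times m$-matrix $V$, independent of $T$, for which each $V(x,\cdot)$ is real-analytic on all of $\bb R$.
\end{cor}

\begin{proof}
Let $I_k$ contain the exceptional points, and let $t$ be real and $j\geq k$. Solutions on $I_j$ extend uniquely to $I_{j+1}$, and $K_{j+1}(t)=K_j(t)$. So $C_j(t)$ is onto and $m_j$ does not decrease. After enlarging $k$ all $C_j(t)$ with $j\geq k$ are invertible. Let $V(\cdot,t)$ be the basis of $\mc E(t)$ which equals $\Phi_j(C_k\cdots C_{j-1})^{-1}$ on $I_j$. By \eqref{eval} it is real-analytic in $t$. Now $U=VD$ with a Borel function $D$, and we take $B=\bb R$. The transform of the row $\Phi_k(t_0)$ is continuous and invertible near $t_0$, and its columns lie in $L^2(\tau)$. So $\tau$ is finite near each $t_0$.
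\end{proof}

\section{Spectral multiplicity}\label{s:mult}
Let $\kappa$ be the smaller of the numbers of positive and of negative eigenvalues of $iJ$. For a self-adjoint operator, $\mac(t)$ denotes the multiplicity function of its absolutely continuous part. It is defined for Lebesgue-almost every real $t$ and may vanish.

\subsection{Necessary conditions}
Let $S$ be a closed symmetric relation whose deficiency indices, ordered by size, are $n'\leq n''<\infty$. Its Cayley transform $V_S$ maps $f+iu$ to $f-iu$ for $(u,f)\in S$ and vanishes on the orthogonal complement of these vectors. It is a partial isometry, and the deficiency indices are the dimensions of $\ker V_S$ and $\ker V_S^*$. A change of finite rank turns it into an isometry or the adjoint of one. By Wold's decomposition $V_S$ thus differs by an operator of finite rank from $V^{\rm u}\oplus Z$, where $V^{\rm u}$ is unitary and $Z$ consists of $n''-n'$ unilateral shifts or of as many adjoint shifts.

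Let $r_S$ be the absolutely continuous multiplicity function of $V^{\rm u}$, carried over to the real line. Recall that the direct sum of a shift and an adjoint shift differs by rank one from the bilateral shift, whose spectrum is absolutely continuous and simple and fills the unit circle.

\begin{lem}\label{l:dil}
If $S=\ov{T_\mn}$, then $r_S\leq n-n''$ almost everywhere.
\end{lem}

\begin{proof}
The deficiency indices are finite by Lemma~\ref{l:U}. We use the minimal unitary dilation $\tilde V$ of $V_S$, which acts in $\ell^2(\bb N;\ker V_S)\oplus\mc H\oplus\ell^2(\bb N;\ker V_S^*)$. It agrees with $V_S$ on $\mc H\ominus\ker V_S$. It sends $\ker V_S$ to the first level of the first summand and acts on that summand as the shift. On the last summand it acts as the adjoint shift, except that the first level is sent to $\ker V_S^*$.

No proper reducing subspace contains $\mc H$, and $\tilde V$ is the Cayley transform of a self-adjoint extension of $T_\mn$. By Remark~\ref{r:exit} its absolutely continuous multiplicity is at most $n$. On the other hand $\tilde V$ differs by finite rank from the direct sum of $V^{\rm u}$ and $n''$ bilateral shifts. By (A5) that multiplicity equals $r_S+n''$.
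\end{proof}

\begin{lem}\label{l:nec}
If $T$ is a self-adjoint restriction of $T_\mx$, there is an integer $d$ with $0\leq d\leq n-2\kappa$ for which $T_0$ has the following properties.
\begin{enumerate}
\item $d\leq\mac(t)\leq d+2\kappa$ for almost every $t\in\bb R$.
\item The singular continuous part has multiplicity at most $n-d$.
\item If $\kappa=0$, every eigenvalue has multiplicity at most $n-d$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose points $x_1<x_0$ which carry no mass of $q$ or $w$ and such that $h$ is supported in $(x_1,x_0)$. Consider the system on $(x_0-1,b)$ which has the given coefficients on $(x_0,b)$, and $q=0$, $w=\id\,dx$ on $(x_0-1,x_0]$. Let $T_b$ be its closed minimal relation, with deficiency indices $n_b'\leq n_b''$. Define $T_a$ on $(a,x_0+1)$ in the same way.

Smooth functions $u$ which vanish to the right of $x_0-1/2$ give pairs $(u,Ju')\in T_b^*$ with arbitrary boundary value at $x_0-1$. By \eqref{lag} the form $\Im\ip uf$ on $T_b^*$ therefore has at least $\kappa$ squares of one sign and $n-\kappa$ of the other. By von Neumann's formula the numbers of positive and negative squares are the deficiency indices. So $n_b'\geq\kappa$ and $n_b''\geq n-\kappa$, and similarly $n_a''\geq n-\kappa$.

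Add to $T$ the periodic realizations of $J\,d/dx$ on the two auxiliary intervals, which have discrete spectrum. This sum and $T_a\oplus T_b$ both extend the direct sum of the minimal relations of the four subintervals, whose deficiency indices are finite. Hence their Cayley transforms differ by finite rank. In particular $V_{T_a}\oplus V_{T_b}$ has Fredholm index zero, so that the shifts in one summand are matched by adjoint shifts in the other. By (A5),
$$\mac=r_{T_a}+r_{T_b}+n_b''-n_b'.$$
Lemma~\ref{l:dil} gives $r_{T_a}\leq\kappa$ and $r_{T_b}\leq n-n_b''$, whence
$$n-\kappa-n_b'\leq\mac\leq n+\kappa-n_b'.$$
This proves (1) with $d=\max\{0,n-\kappa-n_b'\}$, and $d\leq n-2\kappa$ since $n_b'\geq\kappa$.

As $n-d=\min\{n,n_b'+\kappa\}$, statement (2) follows once we bound the multiplicity by $n_b'+\kappa$. Let $\la$ lie in a half-plane in which the deficiency index of $T_b$ is $n_b'$. Let $y_\la$ be the row in $\mc X$ which represents $R_\la h$ and solves $Ly_\la=w(\la y_\la+h)$. Its restriction to $(x_0,b)$ extends to a row of deficiency vectors of $T_b$, whose classes determine $y_\la(x_0)$. So the matrix $y_\la(x_0)$ has rank at most $n_b'$.

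Let $\sigma=\tr\ip h{\pi(\cdot)h}$ and let $\rho$ be the density of $\nu$ with respect to $\sigma$ on $\bb R\setminus\Sigma$. For $g\in\mc H_c$ the measure $\ip g{\pi(\cdot)h}$ has density $\hat g^*\rho$ there. By \eqref{eval},
$$y_\la(x_0)=\ip{\alpha_{x_0}}{R_\la h}+\la\ip{\beta_{x_0}}{R_\la h}+\ip{\beta_{x_0}}h.$$
Now (A6) and \eqref{Ux} show that $y_\la(x_0)/\tr M(\la)$ tends to $U(x_0,t)\rho(t)$ as $\la\to t$ vertically, for almost every $t\notin\Sigma$ with respect to the singular part of $\sigma$. Hence $U(x_0,t)\rho(t)$ has rank at most $n_b'$.

We claim that $\dim\ker U(x_0,t)\leq\kappa$. If $u=U(\cdot,t)\xi$ vanishes at $x_0$, then $(u^*Ju)(x_1)=0$ by \eqref{lag}. So $U(x_1,t)$ maps the kernel to a $J$-neutral subspace, which has dimension at most $\kappa$. This map is injective. Indeed, if also $u(x_1)=0$, then $u\chi_{(x_1,x_0)}$ is a compactly supported solution and so orthogonal to $u$. Its norm is then zero, and $\xi=\ip hu=0$. It follows that $\rho(t)$ has rank at most $n_b'+\kappa$, which proves (2).

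Finally let $\kappa=0$. Then $\mac=d$, so $n_b'=n-d$ for every admissible choice of $x_0$. Given an eigenvalue $t$, let $g$ be a finite row in $\mc H_c$ such that the entries of $\pi(\{t\})g$ are independent, and take $x_0$ to the right of the support of $g$. Since $(t-\la)R_\la g\to\pi(\{t\})g$, the rank bound above and \eqref{eval} show that the values of these eigenfunctions at $x_0$ span at most $n_b'$ dimensions. But $iJ$ is definite and $u^{\pm*}Ju^\pm$ is constant for a solution with real parameter, so such a solution vanishes identically if it vanishes at $x_0$. As $\pi(\{t\})\mc H_c$ is dense in the eigenspace, (3) follows.
\end{proof}

\subsection{Systems of size two}
We call a self-adjoint operator $A$ \emph{realizable for $J$} if there are $q$ and $w$ on $\bb R$ and a unitary map from $L^2(w)$ onto the space of $A$ which carries $T_\mn$ into the graph of $A$. The preimage of $A$ is then a self-adjoint restriction of $T_\mn^*=T_\mx$. Realizability is preserved when we form direct sums of matrices and operators, when $J$ is replaced by $G^*JG$ with $G$ invertible, and (by reflection) when $J$ is replaced by $-J$.

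Now let $J=J_0=\sm{0&-1\\1&0}$. A \emph{cell} is a finite group of consecutive real point masses, at most one of which has $\Delta_w\neq0$, and then $\Delta_w=\diag(1,0)$. For a solution $v$ of $Lv=wf$ let $u$ and $g$ be the first components of $v$ and $f$ at that point. Let $v^\pm=(y^\pm,z^\pm)^\top$ be the values of $v$ just to the right and left of the cell.

\begin{lem}\label{l:cell}
There is a cell with $w=0$ which imposes $z^-=z^+=0$. Moreover, let $s,\beta,p,r$ be real with $(p,r)\neq(0,0)$, and with $pr\neq0$ if $\beta=0$. Then there is a cell across which the equation amounts to
\begin{equation}\label{cell}
y^-=\beta y^++pu,\qquad z^+=\beta z^-+ru,\qquad g=su+pz^-+ry^+.
\end{equation}
\end{lem}

\begin{proof}
At a single point the equation reads $J_0(v^+-v^-)+\Delta_q(v^++v^-)/2=\Delta_wf$. For $\Delta_w=0$ the choices $\Delta_q=\diag(c,0)$ and $\Delta_q=\diag(0,-c)$ give the transfer matrices $\sm{1&0\\c&1}$ and $\sm{1&c\\0&1}$. These generate $SL_2(\bb R)$. By adjoining such points we may therefore change coordinates by arbitrary elements of $SL_2(\bb R)$ on either side of a cell. The choice $\Delta_q=\sm{0&2\\2&0}$ gives $v_2^-=v_1^+=0$, and the first claim follows.

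Now let $\Delta_w=\diag(1,0)$. With $\Delta_q=\diag(s,0)$ we get $v_1^\pm=u$ and $g=su+v_2^--v_2^+$. In the coordinates $(pv_1^-,v_2^-/p)$ and $(-v_2^+/r,rv_1^+)$ this is \eqref{cell} for $\beta=0$.

With $\Delta_q=\diag(t-2,2)$ we get $v_1^++v_2^+=v_1^--v_2^-$ and $g=tu-2(v_1^--v_2^-)$. In the coordinates $(v_1^-/2,2v_2^--2v_1^-)$ and $(-v_1^+/2,-2v_1^+-2v_2^+)$ this becomes
\begin{equation}\label{osc}
v^+=v^--u\xi,\qquad g=tu+\det(\xi,v^-)
\end{equation}
with $\xi=(1,0)^\top$. The same change of coordinates on both sides produces any non-zero $\xi\in\bb R^2$. For $\beta\neq0$ the relations \eqref{cell} are \eqref{osc} with $\xi=(p,-r/\beta)^\top$, $t=s-pr/\beta$, and $(\beta y^+,z^+/\beta)^\top$ in place of $v^+$.
\end{proof}

\begin{lem}\label{l:basis}
Let $A$ be self-adjoint in a separable space, and let its continuous part be non-trivial and cyclic. Then there is an orthonormal basis $(e_l)_{l\geq1}$ in $\dom A$, containing no eigenvector, such that the matrix $a_{jk}=\ip{e_j}{Ae_k}$ is real and every block $(a_{jk})_{j\leq l<k}$ has rank one.
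\end{lem}

\begin{proof}
Write $A$ as the direct sum of multiplication by $s$ in $L^2(\mu)$, where $\mu$ is finite and has no atoms, and an operator with an orthonormal basis of eigenvectors $\eta_1,\eta_2,\dots$ and eigenvalues $\theta_1,\theta_2,\dots$. The countably many functions $\exp|s|$ and $|s-\theta_k|^{-j}$ are finite $\mu$-almost everywhere. By the Borel-Cantelli lemma some series $F$ of positive multiples of them is finite almost everywhere. After replacing $\mu$ by $\mu/(1+F)$ they are all integrable. Then $L^2(\mu)$ contains the rational functions with poles among the $\theta_k$, and the polynomials are dense.

Let $\omega_k=(s-\theta_1)\cdots(s-\theta_k)$, let $\mc P_{k,j}$ be the space of all $P/\omega_k$ with $P$ a polynomial of degree at most $j$, and let $\mc V_{k,j}=\mc P_{k,j}\oplus\operatorname{span}\{\eta_1,\dots,\eta_k\}$. Start with $\mc V_{0,0}$, which is spanned by a positive constant $e_1$, and alternate between two kinds of steps.
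\begin{itemize}
\item Pass from $\mc V_{k,j}$ to $\mc V_{k,j+1}$ by adding one real unit vector.
\item Pass from $\mc V_{k,j}$ to $\mc V_{k+1,j+1}$ by adding first $(\varphi+\eta_{k+1})/\sqrt2$ and then $(\varphi-\eta_{k+1})/\sqrt2$, where $\varphi$ is a real unit vector in $\mc P_{k+1,j+1}\ominus\mc P_{k,j}$.
\end{itemize}
If the $\eta_k$ run out, use only the first kind. The resulting orthonormal system is complete and its matrix is real. None of its members is an eigenvector, since each has a non-zero component in $L^2(\mu)$.

Let $\mc V$ be the span of $e_1,\dots,e_l$. Either $\mc V=\mc V_{k,j}$ or $\mc V=\mc V_{k,j}+\bb C(\varphi+\eta_{k+1})$. Since $(A-\theta_{k+1})(\varphi+\eta_{k+1})\in\mc P_{k,j+1}$, we have $A\mc V\subset\mc V+\bb Cs^{j+1}/\omega_k$ in both cases. So the block has rank at most one. If it vanished, $\mc V$ would be invariant and spanned by eigenvectors, which is impossible as $e_1\in L^2(\mu)$.
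\end{proof}

\begin{lem}\label{l:two}
A self-adjoint operator in a separable space is realizable for $J_0$ if its continuous part has multiplicity at most two.
\end{lem}

\begin{proof}
Split the operator into two summands whose continuous parts are cyclic or trivial. Put a cell imposing $z^\pm=0$ into $(-1,1)$. We realize one summand, called $A$, on $(1,\infty)$. The other is placed on $(-\infty,-1)$ by means of the substitution $v(x)\mapsto\diag(1,-1)v(-x)$, which preserves $J_0$ and the condition $z=0$.

If $A$ has pure point spectrum, use for each eigenvalue $s$, counted with multiplicity, the cell \eqref{cell} with $\beta=0$ and $p=r=1$, followed by a cell imposing $z^\pm=0$. Then $y^-=u$, while $z^+=ru$ and $g=su+z^-+y^+$ are the relations before the last change of coordinates in Lemma~\ref{l:cell}. We omit that change, so that the cell reads $v_1^\pm=u$ and $g=su+v_2^--v_2^+$. With $v_2^\pm=0$ this is $g=su$, as required.

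Otherwise take the basis from Lemma~\ref{l:basis} and write $a_{jk}=\phi_j^l\psi_k^l$ for $j\leq l<k$, with non-zero real sequences $\phi^l$ and $\psi^l$. Comparing consecutive blocks gives, for $l\geq2$, a real $\beta_l$ with
$$\phi^l_j=\beta_l\phi_j^{l-1}\quad(j<l),\qquad\psi_k^{l-1}=\beta_l\psi_k^l\quad(k>l).$$
Put $s_l=a_{ll}$, $r_l=\phi_l^l$, and $p_l=\psi_l^{l-1}$, with $\beta_1=0$ and $p_1=1$. If $\beta_l=0$, then $p_lr_l\neq0$ because the sequences are non-zero. In any case $(p_l,r_l)\neq(0,0)$, since $e_l$ is not an eigenvector. Place the corresponding cell \eqref{cell} in $(l,l+1)$, and identify $L^2(w\chi_{(1,\infty)})$ with the space of $A$ by $(u_l)\mapsto\sum u_le_l$.

Consider a compactly supported solution, and let $(y_l,z_l)^\top$ be its value to the right of the $l$-th cell. We have $z_0=0$, and $y_l=0$ for large $l$. By induction, upwards for $z_l$ and downwards for $y_l$,
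$$z_l=\sum_{j\leq l}\phi_j^lu_j,\qquad y_l=\sum_{k>l}\psi_k^lu_k\qquad(l\geq1).$$
Hence $g_l=s_lu_l+p_lz_{l-1}+r_ly_l=\sum_ka_{lk}u_k$. Since $(u_l)$ is finitely supported, this says that $A\sum u_le_l=\sum g_le_l$.
\end{proof}

\subsection{Scalar equations and the classification}
\begin{lem}\label{l:one}
A cyclic self-adjoint operator with purely singular spectrum is realizable for $J=-i$.
\end{lem}

\begin{proof}
Let $A$ be multiplication by $s$ in $L^2(\mu)$, where $\mu\neq0$ is finite and singular. Put $k_\la=(s-\la)^{-1}$ and $F(\la)=\int k_\la\,d\mu$ for $\Im\la>0$. The boundary values of $F$ are real almost everywhere, so $\Theta=(F-\zeta)/(F-\ov\zeta)$ is a non-constant inner function when $\Im\zeta>0$. By (A7) we can choose $\zeta$ so that $\Theta$ is a Blaschke product. By avoiding the critical values of $F$ we make its zeros $\la_1,\la_2,\dots$ simple.

From $\ip{k_\la}{k_{\la'}}=(F(\la')-\ov{F(\la)})/(\la'-\ol)$ we get
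$$\frac{1-\Theta(\la')\ov{\Theta(\la)}}{\la'-\ol}=(\ov\zeta-\zeta)\Big\langle\frac{k_\la}{F(\la)-\ov\zeta},\frac{k_{\la'}}{F(\la')-\ov\zeta}\Big\rangle.$$
Up to a constant factor the left side is the reproducing kernel of $H^2\ominus\Theta H^2$, and the kernels at the points $\la_j$ are complete in that space. So the closed span of the $k_{\la_j}$ contains every $k_\la$ with $\Im\la>0$. Since $\mu$ is singular, the theorem of F. and M. Riesz shows that this span is $L^2(\mu)$.

The operator $B=A-\zeta^{-1}\ip1{\cdot}\,1$ satisfies $Bk_{\la_j}=\la_jk_{\la_j}$. In the basis $(e_j)$ obtained by orthonormalizing these vectors, its matrix is upper triangular with diagonal $(\la_j)$. Moreover $B_{jk}-\ov{B_{kj}}=4ic_j\ov{c_k}$, where $c_j=(\Im\zeta/(2|\zeta|^2))^{1/2}\ip{e_j}1$. Thus $\Im\la_j=2|c_j|^2$, and we may choose the phases of the $e_j$ so that $c_j>0$. For finitely supported $(u_j)$ with $\sum c_ju_j=0$ the operators $A$ and $B$ agree on $\sum u_je_j$, and the coefficients of the image are
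\begin{equation}\label{tri}
g_j=\la_ju_j+4ic_j\sum_{k>j}c_ku_k.
\end{equation}

Take $w=\sum c_j^{-2}\delta_j$ and $q=\sum c_j^{-2}\Re(\la_j)\delta_j$. For a solution of $-iv'+qv=wf$ put $u_j=(-1)^jv(j)/c_j$, $g_j=(-1)^jf(j)/c_j$, and $y_j=(-1)^jv^+(j)$. This identifies $L^2(w)$ with $\ell^2$, and the equation becomes
$$y_j-y_{j-1}=2c_ju_j,\qquad g_j=\la_ju_j-2ic_jy_j.$$
If $v$ has compact support, then $y_0=0$ and $y_j=-2\sum_{k>j}c_ku_k$. So $\sum c_ju_j=0$ and \eqref{tri} holds.
\end{proof}

\begin{thm}\label{t:types}
Fix $J$, and let $A$ be a self-adjoint operator in a separable Hilbert space. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $(a,b)$, $q$, and $w$ satisfying Hypothesis~\ref{hyp}, $A$ is unitarily equivalent to the operator part of a self-adjoint restriction of $T_\mx$.
\item[(b)] There is an integer $d$ with $0\leq d\leq n-2\kappa$ such that $d\leq\mac\leq d+2\kappa$ almost everywhere on $\bb R$, the singular continuous part of $A$ has multiplicity at most $n-d$, and, in case $\kappa=0$, so has every eigenvalue.
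\end{enumerate}
If $n=2\kappa$, condition (b) just says that the continuous part of $A$ has multiplicity at most $n$.
\end{thm}

\begin{proof}
Lemma~\ref{l:nec} shows that (a) implies (b). Conversely, $J$ is congruent to the direct sum of $\kappa$ copies of $J_0$ and $n-2\kappa$ scalars $\pm i$. Under (b) we can write $A$ as a direct sum of
\begin{itemize}
\item $d$ copies of multiplication by $t$ in $L^2(\bb R)$,
\item $n-2\kappa-d$ operators which are cyclic with singular spectrum or act in $\{0\}$, and
\item $\kappa$ operators whose continuous parts have multiplicity at most two.
\end{itemize}
The eigenvalues are assigned to the third group if $\kappa>0$ and to the second if $\kappa=0$. The first group is realized by $\pm i\,d/dx$ on $\bb R$, the second by Lemma~\ref{l:one} or by $w=0$, and the third by Lemma~\ref{l:two}.
\end{proof}

Taking $d=n-2\kappa$ or $d=0$, we see that for every $J$ the bound $n$ in Theorem~\ref{t:main} is attained by absolutely continuous as well as by singular continuous spectrum.

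\section{Examples}\label{s:ex}
In both examples $(a,b)=\bb R$ and $J=J_0$. For each $k\geq1$ the interval $(k,k+1)$ contains a cell \eqref{osc} with parameters $t_k\neq0$ and $\xi_k$, and there are no other masses. Since $\det(2J_0\pm\diag(t_k-2-\la,2))=2(t_k-\la)$, we have $\Lambda=\{t_k:k\geq1\}$. In particular $0\notin\Lambda$, which is the standing hypothesis of \cite{GW}. The coefficients are real, so self-adjoint restrictions of $T_\mx$ exist.

\subsection{Example I}
Let $t_k=1$ and $\xi_k=(1,0)^\top$ for all $k$. Every non-zero finitely supported sequence $(u_k)$ with $\sum u_k=0$ gives a localized eigenfunction for the eigenvalue $1$. This eigenvalue therefore has infinite multiplicity for every $T$. No transform into $L^2$ of a matrix measure of finite size can diagonalize $T$, although $\Lambda$ is a single point. So the sum over the $z_j$ in Theorem~\ref{t:main} cannot be absorbed into the integral.

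\subsection{Example II}
Let the $t_k$ be distinct, and let both $(t_{2k})$ and $(t_{2k+1})$ be dense in $\bb R$. For $\la=t_k$ all cells other than the $k$-th have invertible transfer matrices, while the $k$-th requires $v^-$ to be a multiple of $\xi_k$. Choose the $\xi_k$ inductively so that this requirement means $v_1(0)=0$ for odd $k$ and $v_2(0)=0$ for even $k$.

Suppose $v(\cdot,t)$ solves $Lv=twv$ for $t$ in an open interval, and each $v(x,\cdot)$ is continuous there. By density $v(0,\cdot)=0$. Then $v(\cdot,t)=0$ for $t\notin\Lambda$, and by continuity for all $t$ in the interval.

There are no localized eigenfunctions. Indeed, one for $t_k$ would vanish on both sides of the $k$-th cell, and then \eqref{osc} gives $u_k=0$. Yet $\dom T_\mn\neq\{0\}$, because $\xi_1,\xi_2,\xi_3$ are linearly dependent. Thus $\mc H_1=\mc H_0\neq\{0\}$, but no expansion has a kernel which is continuous in $t$. The exceptional set in Lemma~\ref{l:U} is therefore unavoidable, and it may have to be dense in $\bb R$.

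\appendix
\section{Auxiliary results}\label{app}
\noindent(A1) \emph{Compatible sequences.} Let $F_k$ be non-empty finite-dimensional affine spaces over a field, with affine maps $F_{k+1}\to F_k$. The images of $F_j$ in $F_k$ decrease with $j$, so they coincide for large $j$. This \emph{stable image} $F_k^\infty$ is the image of $F_{k+1}^\infty$. Hence it is non-empty and consists precisely of the $k$-th terms of compatible sequences.

\smallskip\noindent(A2) Every holomorphic vector bundle on a non-compact Riemann surface is holomorphically trivial \cite[Theorem 30.4]{Fo}.

\smallskip\noindent(A3) Let $\pi$ be a projection-valued measure, $F$ a finite row of vectors, and $\mu=\ip F{\pi(\cdot)F}$. The map $\chi_B\xi\mapsto\pi(B)F\xi$ is isometric on simple functions. It thus extends to an isometry on $L^2(\mu)$, which intertwines $\chi_B$ and $\pi(B)$. The spectral multiplicity of multiplication by $t$ in $L^2(\mu)$ is the rank of the density of $\mu$ with respect to $\tr\mu$.

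\smallskip\noindent(A4) If $\sigma$ is a Radon measure on $\bb R$ and $\rho$ is locally $\sigma$-integrable, then the $\sigma$-averages of $\rho$ over $[t-\varepsilon,t+\varepsilon]$ tend to $\rho(t)$ for $\sigma$-almost every $t$ \cite[Chapter 2]{Ma}.

\smallskip\noindent(A5) Two unitary operators whose difference is of trace class have unitarily equivalent absolutely continuous parts. This is the unitary form of the Kato-Rosenblum theorem \cite{BK}.

\smallskip\noindent(A6) \emph{Poltoratski's theorem} \cite{Po,JL}. Let $\sigma$ be a finite positive measure on $\bb R$ and $\varphi\in L^1(\sigma)$. For almost every $t$ with respect to the singular part of $\sigma$, as $\la=t\pm i\varepsilon\to t$,
$$\Big|\int\frac{d\sigma(s)}{s-\la}\Big|\to\infty\qquad\text{and}\qquad\int\frac{\varphi(s)\,d\sigma(s)}{s-\la}\bigg/\int\frac{d\sigma(s)}{s-\la}\to\varphi(t).$$

\smallskip\noindent(A7) \emph{Frostman's theorem} \cite[Theorem II.6.4]{Ga}. If $\Theta$ is a non-constant inner function, then $(\Theta-c)/(1-\ov c\,\Theta)$ is a Blaschke product for all $c$ in the unit disk outside a set of logarithmic capacity zero.

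\end{document}
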